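# Towers of algebras of dimension n! and the Bergeron–Lam–Li conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Lam and Li conjectured a classification of the towers of algebras with $A_1=\mathbb C$ whose Grothendieck groups are dual Hopf algebras. We prove their classification of the Hopf algebras, together with their bases, whenever $A_2$ is semisimple or $A_3$ has a simple module of dimension greater than one. In the one remaining case we prove it assuming that Mackey's formula holds for modules, and not only for their classes. We also show that, outside three degenerate cases, the tower itself is a tower of Hecke algebras. In each degenerate case the strong form of the conjecture is false.

## 1. Introduction

All algebras and modules are finite-dimensional over $\mathbb C$. A *tower* is a sequence of algebras $A_0=\mathbb C,A_1,A_2,\dots$ with an associative system of unital embeddings $\rho:A_m\otimes A_n\to A_{m+n}$, such that $A_{m+n}$ is left and right projective over $A_m\otimes A_n$.

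Let $K(A)$ and $G(A)$ be the graded Grothendieck groups of projective modules and of all modules. Call $A$ a *Hopf tower* if induction and restriction make them Hopf algebras, dual under $\langle P,M\rangle=\dim\operatorname{Hom}(P,M)$. Bergeron and Li [BL] gave axioms that guarantee this. The *rank* of $A$ is $\dim A_1$.

The central problem, attributed to Thibon in [BLL], is to determine which Hopf algebras arise in this way. The standard examples of rank one are the nilCoxeter tower $N$ and the Hecke towers $H(q)$, in which $(T_i-q)(T_i+1)=0$.

| Tower | $K(A)$ | Indecomposable projectives |
|---|---|---|
| $H(q)$, $q=1$ or generic | $\mathrm{Sym}$ | Schur functions |
| $H(q)$, $q$ of order $\ell\ge2$ | a lattice in $\mathbb Q[p_j:\ell\nmid j]$ | canonical basis |
| $H(0)$ | $\mathrm{NSym}$ | ribbons |
| $N$ | $\mathbb Z[X]$ | powers of $X$ |

**Conjecture** [BLL, Conjecture 6.2]. Let $A$ be a Hopf tower of rank one.

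* *Weak form.* The pair $(K(A),G(A))$, with its bases of indecomposable projectives and simples, is that of a tower in the table.
* *Strong form.* $A$ is isomorphic to a tower in the table.

**Previous results.** Bergeron, Lam and Li proved that a Hopf tower of rank $r$ has $\dim A_n=r^nn!$. They observed that Zelevinsky's theorem [Ze] gives the weak form when *every* $A_n$ is semisimple. I know of no further cases, and the conjecture is treated as open in [JO]. The closest reconstruction theorem is that of Kazhdan and Wenzl [KW], which assumes a semisimple rigid category with prescribed fusion rules.

**Results.** For $t\in A_2$, write $t_i=\rho(1_{i-1}\otimes t\otimes1_{n-i-1})\in A_n$. Then $t_it_j=t_jt_i$ for $|i-j|\ge2$.

We need two twisted towers. Both are generated by elements $x_i$ with $x_i^2=0$ and $x_ix_j=x_jx_i$ for $|i-j|\geq 2$, subject to one more relation:
$$H^-:\quad x_{i+1}-x_{i+1}x_ix_{i+1}=-(x_i-x_ix_{i+1}x_i),$$
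$$N^c\ \ (c\in\mathbb C^\times):\quad x_{i+1}x_ix_{i+1}=c\,x_ix_{i+1}x_i .$$
They have the same based Hopf algebras as $H(-1)$ and $N$, respectively (§2).

We also need the simplest instance of Mackey's formula for modules. Let $L$ be a one-dimensional $A_{n-1}$-module. Put $V(L)=\operatorname{Ind}_{A_{n-1}\otimes A_1}^{A_n}(L\otimes\mathbb C)$, and write $L_j\otimes L^j$ for the restriction of $L$ to $A_j\otimes A_{n-1-j}$. Condition (M) asks that, for all such $L$ and all $0<k<n$,
$$\operatorname{Res}_{A_k\otimes A_{n-k}}V(L)\;\cong\;\bigl(V(L_{k-1})\otimes L^{k-1}\bigr)\oplus\bigl(L_k\otimes V(L^k)\bigr).\tag{M}$$
The two sides always have the same class. Condition (M) holds for all towers in the table [JO]. It also holds, by definition, for the strong towers of Savage and Yacobi [SY].

An algebra is *basic* if all its simple modules are one-dimensional.

**Theorem A.** Let $A$ be a Hopf tower of rank one.

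Suppose first that $A_2$ is semisimple, and let $E\neq0,1$ be an idempotent of $A_2$. There is a unique $\tau\in\mathbb C$ with $E_1E_2E_1-E_2E_1E_2=\tau(E_1-E_2)$.

* **(I)** If $\tau\ne0$, then $A\cong H(q)$, where $\tau=q/(1+q)^2$.
* **(II)** If $\tau=0$, then either every $A_n$ is semisimple and $K(A)$ is $\mathrm{Sym}$ with the Schur basis, or $K(A)$ is $\mathrm{NSym}$ with the ribbon basis.

Suppose now that $A_2$ is not semisimple.

* **(III)** If $A_3$ is not basic, then $A\cong H(-1)$ or $A\cong H^-$.
* **(IV)** If $A_3$ is basic, the following are equivalent: $A$ satisfies (M); every $A_n$ is generated by its copies of $A_2$; $A\cong N^c$ for some $c$.

**Corollary B.** The weak conjecture holds in cases I, II and III. It holds without exception for towers satisfying (M).

**Theorem C.** The strong conjecture holds in case I and fails in each of the cases II, III and IV.

**Corollary D.** Let $\mathcal H$ be a graded Hopf algebra over $\mathbb Q$ with $\dim\mathcal H_2\ge2$. Then $\mathcal H$ is $K(A)_{\mathbb Q}$ or $G(A)_{\mathbb Q}$ for some Hopf tower of rank one if and only if it is $\mathrm{Sym}$, $\mathrm{NSym}$, $\mathrm{QSym}$, or $\mathbb Q[p_j:\ell\nmid j]$ for some $\ell\ge3$.

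Indeed, $\dim A_2=2$, so the hypothesis forces $A_2$ to be semisimple. Corollary D excludes, for every choice of basis, the Malvenuto–Reutenauer, Loday–Ronco, Poirier–Reutenauer and Connes–Kreimer Hopf algebras. It also excludes the $k$-Schur algebras $\mathbb Q[h_1,\dots,h_k]$ for $k\ge2$.

**What is not proved.** I do not know whether a tower in case IV can violate (M). Any counterexample to the weak conjecture must be of this kind.

**Method.** We first show that the Hopf axioms force a Hecke-type relation. This gives a morphism from a known tower to $A$, which a priori is neither injective nor surjective. For $q\ne0$, positivity and integrality of Cartan invariants rule out a kernel. For $q=0$ a kernel can occur, and we determine the projective modules directly.

## 2. Preliminaries

Throughout, $A$ is a Hopf tower of rank one, and PIM means indecomposable projective module. A morphism of towers is a sequence of unital algebra maps commuting with $\rho$. Since $A_2\otimes A_2\to A_4$ is injective,
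$$t_1\ne t_3\quad\text{and}\quad t_1t_3\neq0\qquad\text{for } t\in A_2\setminus\mathbb C.\tag{2.1}$$

For projective modules put $(P,Q)=\dim\operatorname{Hom}(P,Q)$. This form on $K(A)$ is not assumed symmetric. The Cartan map $K(A)\to G(A)$ is a Hopf morphism, so
$$(uv,w)=(u\otimes v,\Delta w),\qquad (w,uv)=(\Delta w,u\otimes v).\tag{2.2}$$

The class $X=[A_1]$ is primitive, and $[A_n]=X^n$. Restriction to $A_{n-1}\otimes A_1$ is a derivation $\partial$ of $K(A)$, with $\partial X=1$ and $(uX,w)=(u,\partial w)$. In particular $\dim A_n=(X^n,X^n)=n!$. Thus $A_2$ is $\mathbb C\times\mathbb C$ or $\mathbb C[x]/(x^2)$.

A morphism $\phi:H\to A$ of Hopf towers induces a ring map $\phi_*:K(H)\to K(A)$, given by $Y\mapsto A_n\otimes_{H_n}Y$. Say that $\phi_*$ is *good* on a subgroup if it commutes with $\Delta$ there and preserves the form there. An element is *decomposable* if it is a linear combination of products of two elements of positive degree.

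**Lemma 2.1.** If $\phi_*$ is good in all degrees less than $n$, it is good on the decomposable elements of degree $n$.

*Proof.* Compatibility with $\Delta$ follows from the multiplicativity of $\Delta$ and $\phi_*$. Then (2.2) computes the pairing of two products from pairings in lower degrees. ∎

**Lemma 2.2.** Let $S$ be a simple $A_n$-module with projective cover $Q$. Suppose that a simple module $L\otimes L'$ occurs in the head or the socle of $\operatorname{Res}_{A_k\otimes A_{n-k}}S$. Then $S$ is a composition factor of $\operatorname{Ind}(L\otimes L')$, and the projective cover of $L\otimes L'$ is a summand of $\operatorname{Res}Q$.

*Proof.* The two multiplicities are $\langle Q,[L][L']\rangle$ and $\langle\Delta Q,L\otimes L'\rangle$, and they are equal by duality. In the socle case the first is positive, by Frobenius reciprocity. In the head case the second is positive, because $\operatorname{Res}Q$ maps onto $L\otimes L'$. ∎

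**Twisted towers.** Let $\sigma$ be an automorphism of a Hopf tower $H$ that fixes every simple module up to isomorphism. For $a\in H_m$, put $\rho'(a\otimes b)=\rho(a\otimes\sigma^m b)$. These maps are associative and have the same images as $\rho$. They induce the same operations on $K$ and $G$, so they define a Hopf tower with the same based Hopf algebras.

For $H=N$ and $\sigma T_i=cT_i$ this gives $N^c$, with $x_i=c^{i-1}T_i$.

For $H=H(-1)$ and $\sigma T_i=-2-T_i$ it gives $H^-$, with $x_i=(-1)^{i-1}(T_i+1)$. Here $\sigma$ fixes the simple modules because it acts on $\mathbb Q[p_1,p_3,\dots]$ as the involution $\omega$, which is the identity on that ring.

## 3. The Hecke relations are forced

**Proposition 3.1.** If $A_2$ is semisimple, the scalar $\tau$ of Theorem A exists and is unique. If $\tau=q/(1+q)^2$, there is a morphism $\phi:H(q)\to A$ with $\phi_2$ bijective.

*Proof.* Let $P=[A_2E]$ and $Q=[A_2(1-E)]$, so that $X^2=P+Q$. Then
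$$\dim E_1A_3(1-E_2)=(PX,XQ)=(P,Q+X^2)=1,$$
and likewise $\dim(1-E_1)A_3E_2=1$. Put
$$v=E_1(1-E_2),\qquad v'=(1-E_1)E_2,\qquad u=E_1-E_2=v-v'.$$
Direct expansion gives
$$u^2=vE_1+v'(1-E_1),\qquad u^3=u-(E_1E_2E_1-E_2E_1E_2).$$
Since $u^2$ commutes with $E_1$, left multiplication by $u^2$ acts on the two lines above by scalars $\alpha$ and $\beta$. Hence $u^3=\alpha v-\beta v'$.

Let $\operatorname{tr}$ be the trace of the left regular representation. We have $\operatorname{tr}E_1=(PX,X^3)=3$, and similarly $\operatorname{tr}E_2=3$. Therefore $\operatorname{tr}u=\operatorname{tr}u^3=0$. Writing $t=\operatorname{tr}v=\operatorname{tr}v'$, we obtain $(\alpha-\beta)t=0$.

If $t=0$, then $\operatorname{tr}u^{2k+2}=(\alpha^k+\beta^k)t=0$ for all $k\ge0$. In that case $u$ is nilpotent and $\alpha=\beta=0$. So $\alpha=\beta$ in all cases, and the relation holds with $\tau=1-\alpha$. Uniqueness follows from $E_1\ne E_2$, which is a consequence of (2.1).

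For $q\ne-1$, put $E_i=(T_i+1)/(q+1)$ in $H_n(q)$. The defining relations become $E_i^2=E_i$, distant commutation, and the translates of the relation just proved, with $\tau=q/(1+q)^2$. This gives $\phi$. ∎

**Proposition 3.2.** In case III there is a morphism $\phi$ from $H(-1)$ or $H^-$ to $A$ with $\phi_2$ and $\phi_3$ bijective.

*Proof.* Write $A_2=\mathbb C[x]/(x^2)$.

*Step 1: the algebra $A_3$.* We have $6=\sum c_{ij}d_id_j$, where the $c_{ij}$ are the Cartan invariants and the $d_i$ are the dimensions of the simple modules. Since some $d_i>1$ and every $c_{ii}\geq1$, this forces $A_3=M_2(\mathbb C)\times C$ with $\dim C=2$.

Both factors are free over $\mathbb C[x_1]$ and over $\mathbb C[x_2]$. Hence $C=\mathbb C[\epsilon]/(\epsilon^2)$, and we may write
$$x_1=(n_1,\epsilon),\qquad x_2=(n_2,c\epsilon),$$
with $c\neq0$ and with $n_1,n_2$ nonzero nilpotent matrices.

If $\operatorname{tr}(n_1n_2)=0$, then $n_2$ is a multiple of $n_1$, so $x_2\in x_1A_3$. Then $x_3\in x_1A_4$ and $x_1x_3=0$, contradicting (2.1). We may therefore rescale $x$ so that $\operatorname{tr}(n_1n_2)=1$. Now $x_1,x_2$ generate $A_3$, and
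$$x_2-x_2x_1x_2=c\,(x_1-x_1x_2x_1).$$
For $c=-1$ this is the relation of $H^-$. For $c=1$ it is the relation of $H(-1)$ in the generators $\sqrt{-1}\,(T_i+1)$. It remains to prove that $c^2=1$.

*Step 2: an identity in $A_4$.* Write $a,b,d$ for $x_1,x_2,x_3$, and put
$$y=a-aba=c^{-1}(b-bab),\qquad y'=b-bdb=c^{-1}(d-dbd),\qquad w=adbad.$$
The element $y$ is killed on both sides by $a$ and $b$. The element $y'$ is killed on both sides by $b$ and $d$. In particular $yy'=0$.

We have $w=-dyd=-c\,ay'a$. These two expressions give $wbd=w$ and $abw=w$. Hence
$$\begin{aligned}
w=abw=-abdyd&=-c^{-1}a(b-y')(1-ab)d\\
&=c^{-1}ay'(1-ab)d=-c^{-1}ay'a\,bd=c^{-2}w .
\end{aligned}$$
So it suffices to show that $w\ne0$.

*Step 3: $w\neq0$.* Suppose that $w=0$. Then $ay'a=0$, that is, $abdba=aba$. Let $z=1-ab-ba$, the identity element of the factor $C$. Expanding $z$ gives
$$abd\,z\,dba=-2\,abdaba.\tag{3.1}$$

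Let $S$ be the two-dimensional simple projective $A_3$-module, and let $W$ be the projective $A_4$-module with class $[S]X$. Since $\partial[W]=X^3+[S]$, we have $\dim W=8$, and $y$ has rank one on $W$. Since $W$ is free over $A_2\otimes A_2$, the operator $ad$ has rank two. Freeness also gives $zW\cap\ker a=azW=yW$.

As $dyd=0$ and $y$ has rank one, either $yd=0$ or $dy=0$ on $W$. The transposed operators on $W^*$ satisfy the same relations, rank conditions and freeness. We may therefore assume that $yd=0$ on $W$.

Then $a\,zdba=ydba=0$ on $W$, so $zdbaW\subseteq yW$. By (3.1), on $W$ we have
$$ad=abad=abd(y+aba)=abd\bigl(y-\tfrac12zdba\bigr).$$
The right side has rank at most one, a contradiction. ∎

## 4. Rigidity for q ≠ 0

Let $H$ be $H(q)$ with $q\ne0$, or $H^-$ with $q=-1$. Let $\ell$ be the least positive integer with $1+q+\dots+q^{\ell-1}=0$, and put $\ell=\infty$ if there is none. Write $S^\lambda$ for the Specht modules. We use the following known facts. They apply to $H^-$ as well, by its construction in §2.

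* **(H1)** The map $Y\mapsto\sum_\lambda\langle Y,S^\lambda\rangle s_\lambda$ is an isometric Hopf embedding $K(H)\to\mathrm{Sym}$, with $K(H)_{\mathbb Q}=\mathbb Q[p_j:\ell\nmid j]$. The Cartan map identifies $G(H)_{\mathbb Q}$ with $K(H)_{\mathbb Q}$, and identifies $[S^\lambda]$ with the orthogonal projection of $s_\lambda$ [LLT, Ma].
* **(H2)** Specht modules whose multisets of contents differ modulo $\ell$ lie in different blocks. If $\lambda$ is an $\ell$-core, then $S^\lambda$ is simple and projective [Ma].
* **(H3)** If $\ell\ge3$ and $\ell\nmid m$, the hook modules $S_k=S^{(m-k,1^k)}$ are simple [CMT]. They are pairwise non-isomorphic, since the $(-1)$-eigenspace of $T_1$ has relative dimension $k/(m-1)$.
* **(H4)** Every indecomposable $H_m$-module $M$ is a summand of $\operatorname{Ind}\operatorname{Res}M$ for some parabolic subalgebra all of whose parts have size $1$ or $\ell$ ([Du, Theorem 3.1]; [No, Theorem 2.11]).
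* **(H5)** The PIMs of $H_5(-1)$ have classes $s_5+s_{311}+s_{1^5}$, $\ s_{32}+s_{311}+s_{221}$ and $s_{41}+s_{2111}$ [LLT].

On $K_m(H)_{\mathbb Q}$ put $\pi(u)=(u,p_m)$. By (H1), the decomposable elements span $\ker\pi$. For projective $Y$ we have
$$\pi(Y)=\sum_{k=0}^{m-1}(-1)^k\langle Y,S_k\rangle .$$

**Lemma 4.1.** Let $m\ge3$. Let $B$ be a bilinear form on $K_m(H)_{\mathbb Q}$ that agrees with $(\,,)$ on $\ker\pi$ and takes nonnegative integer values on pairs of PIMs. Suppose that $B(D,\cdot)=B(\cdot,D)=0$ for a simple module $D$. Then $m=3$, and either $\ell=2$ or $D=S^{(2,1)}$.

*Proof.* Since $(D,D)>0=B(D,D)$, we have $\pi(D)\ne0$. In particular $\ell\nmid m$.

Let $Y,Z$ be PIMs other than the projective cover of $D$. Both are orthogonal to $D$. Subtracting multiples of $D$ to move them into $\ker\pi$ gives
$$B(Y,Z)=(Y,Z)+\kappa\,\pi(Y)\pi(Z),\qquad \kappa=\frac{(D,D)}{\pi(D)^2}>0.\tag{4.1}$$
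We therefore have a contradiction if such $Y,Z$ lie in different blocks and satisfy $\pi(Y)\pi(Z)<0$.

Suppose that $\ell\ge3$. By (H3), the projective cover $Y_k$ of $S_k$ has $\pi(Y_k)=(-1)^k$. By (H2), $Y_k$ and $Y_{k+1}$ lie in different blocks. So every consecutive pair $S_k,S_{k+1}$ contains $D$. This forces $m=3$ and $D=S_1$.

Suppose that $\ell=2$, so that $m$ is odd. By (H2), no $S_k$ with $k$ even shares a block with an $S_k$ with $k$ odd. Hence $\pi$ has sign $(-1)^k$ on the projective cover of any composition factor of $S_k$.

For $m\geq5$, the classes of $S_0$ and $S_2$ have the same nonzero value of $\pi$ and different dimensions. They are thus not proportional, so together they involve at least two simple modules. The same holds for $S_1$ and $S_3$ when $m\ge7$. For $m\ge7$ we can therefore choose $Y,Z$ giving the contradiction.

For $m=5$, the same argument applies unless $D$ is the head of the third PIM in (H5). In that case $D=\frac12(s_{41}+s_{2111})$ and $\kappa=\frac12$. For the second PIM $Y$ in (H5), formula (4.1) gives $B(Y,Y)=7/2$, which is not an integer. ∎

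**Theorem 4.2.** Let $\phi:H\to A$ be a morphism with $\phi_2$ bijective. If $q=-1$, assume also that $\phi_3$ is bijective. Then $\phi$ is an isomorphism.

*Proof.* Both $H_n$ and $A_n$ have dimension $n!$. Suppose that $n\geq3$ is minimal with $\ker\phi_n\ne0$. Put $B(u,v)=(\phi_*u,\phi_*v)$. By Lemma 2.1, $B$ agrees with $(\,,)$ on $\ker\pi$ in degree $n$.

*Case $n\ne\ell$.* By minimality of $n$, the left $H_n$-module $A_n$ is projective over every proper parabolic subalgebra. By (H4), it is projective over $H_n$. It is not faithful, so some PIM is not a summand of it. Hence $\operatorname{Hom}_{H_n}(A_n,D)=0$ for some simple module $D$.

For a PIM $Y$, let $\Phi Y$ be the restriction of $\phi_*Y$ to $H_n$. It is a summand of $A_n$. Frobenius reciprocity gives $B(u,Y)=(u,\Phi Y)$ for all $u$. Therefore
$$B(D,Y)=(D,\Phi Y)=\dim\operatorname{Hom}_{H_n}(\Phi Y,D)=0 .$$

The form on $K(A)$ is symmetric in degrees less than $n$. By (2.2), $B(u,v)=B(v,u)$ whenever $v$ is decomposable. The decomposable elements have codimension at most one, so $B$ is symmetric.

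Lemma 4.1 now gives $n=3$. Then $q\ne-1$ by hypothesis, and so $D=S^{(2,1)}$. Here $H_3$ is semisimple, so $A_3$ is a sum of one-dimensional $H_3$-modules. This gives $\phi(T_1)=\phi(T_2)$, contradicting (2.1).

*Case $n=\ell$.* Every element of $K_\ell(H)_{\mathbb Q}$ is decomposable, so $\phi_*$ is good in degree $\ell$. By Lemma 2.1 again, Lemma 4.1 applies to $B$ in degree $\ell+1\geq 4$.

It follows that $\phi_*D\neq0$ for every simple projective module $D$ of $H_\ell$ or $H_{\ell+1}$. Such a $D$ is then a composition factor of $A_\ell$ or $A_{\ell+1}$, and is killed by $\ker\phi_\ell$.

The non-hook partitions of $\ell$ are $\ell$-cores. So are the hooks $(\ell+1-k,1^k)$ for $1\le k\le\ell-1$. Restricting the latter to $H_\ell$, we find that $\ker\phi_\ell$ kills projective modules with classes
$$s_\lambda\quad(\lambda\vdash\ell\text{ not a hook}),\qquad s_{(\ell+1-k,1^{k-1})}+s_{(\ell-k,1^k)}\quad(1\le k\le\ell-1).$$
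These classes span $p_\ell^\perp=K_\ell(H)_{\mathbb Q}$. Every PIM is therefore a summand of one of these modules. Hence $\ker\phi_\ell=0$, a contradiction. ∎

Together with §3, this proves parts I and III of Theorem A.

## 5. The case q = 0

Let $\phi:H(0)\to A$ be the morphism of Proposition 3.1. We recall the following from [KT].

The simple $H_n(0)$-modules $F_I$ are indexed by words $I\in\{0,1\}^{n-1}$. They are one-dimensional, and $E_i$ acts on $F_I$ by $1-I_i$. Their classes form the fundamental basis of $\mathrm{QSym}$. They multiply by shuffling permutations with the given descent words.

Their projective covers $R_I$ form the ribbon basis of $\mathrm{NSym}$, and
$$R_IR_J=R_{I0J}+R_{I1J}.$$
Put $h_n=R_{0^{n-1}}$ and $e_n=R_{1^{n-1}}$. The $h_n$ freely generate $\mathrm{NSym}$, and $\Delta h_n=\sum h_k\otimes h_{n-k}$. The form on $\mathrm{NSym}$ is the Hall inner product of the images in $\mathrm{Sym}$.

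Write $P_I=\phi_*R_I$. For an $A_n$-module $M$, let $\operatorname{ch}M\in\mathrm{QSym}$ be the class of its restriction to $H_n(0)$. The coefficient of $F_I$ in $\operatorname{ch}M$ is $\langle P_I,M\rangle$.

### 5.1 The map on Grothendieck groups

**Proposition 5.1.** The map $\phi_*$ is good in every degree.

*Proof.* We argue by induction on the degree $n\ge3$, using Lemma 2.1.

The elements $w_k=(-1)^kR_{0^{n-1-k}1^k}$, for $0\le k\le n-1$, are orthonormal. Their differences are decomposable, since $w_k-w_{k-1}=\pm h_{n-k}e_k$. Put $\eta_k=P_{0^{n-1-k}1^k}$.

We first show that no $\eta_k$ vanishes. If $\eta_k=0$, then for distinct $i,j\ne k$,
$$(-1)^{i+j}(\eta_i,\eta_j)=(w_i-w_k,\,w_j-w_k)=1 .$$
So all indices other than $k$ have the same parity, which forces $n=3$ and $k=1$. But in $A_3$ the element $u=E_1-E_2$ satisfies $u\neq0$, $u^3=u$ and $\operatorname{tr}u=0$. It therefore has both eigenvalues $\pm1$, so $P_{01}$ and $P_{10}$ are both nonzero.

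Now $\eta_0+\eta_1=\phi_*(h_{n-1}X)$ has norm $2$. Hence $(\eta_0,\eta_0)=1$ and $(\eta_1,\eta_0)=0$. The same argument with reversed words gives $(P_{10^{n-2}},\eta_0)=0$.

Put $J=0^{n-3}1$. The module $\phi_*(XR_J)$ has $\eta_1$ as a summand, and its pairing with $\eta_0+\eta_1$ is $(XR_J,h_{n-1}X)=1$. So its pairing with $\eta_0$ is zero. Thus the restriction of $\eta_0$ to $A_1\otimes A_{n-1}$ receives no nonzero map from $P_J$.

This restriction is a summand of the restriction of $\phi_*(h_{n-1}X)$, which is $2\phi_*h_{n-1}+P_J$. By induction, $\phi_*h_{n-1}$ is one-dimensional with character $F_{0^{n-2}}$. Hence $\operatorname{ch}\eta_0$ involves only $F_{0^{n-1}}$ and $F_{10^{n-2}}$. We found their multiplicities to be $1$ and $0$.

So $\phi_*h_n$ is one-dimensional, and every $E_i$ acts on it as $1$. Its restriction to $A_k\otimes A_{n-k}$ receives a nonzero map from the one-dimensional module $\phi_*h_k\otimes\phi_*h_{n-k}$, and is therefore isomorphic to it. Thus $\phi_*$ commutes with $\Delta$ in degree $n$.

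By (2.2), $\phi_*$ now preserves the form whenever one argument is decomposable. Finally, $(\phi_*h_n,\phi_*h_n)=1$. ∎

By duality, $\operatorname{ch}:G(A)\to\mathrm{QSym}$ is a ring map.

In degree three, every $P_I$ has norm one, so it is a PIM. These four modules are pairwise orthogonal except for the pair $P_{01},P_{10}$. This leaves two cases.

### 5.2 The semisimple case

**Proposition 5.2.** If $P_{01}\cong P_{10}$, then every $A_n$ is semisimple, and $K(A)$ is $\mathrm{Sym}$ with the Schur basis.

*Proof.* We show by induction on $i+j$ that $\gamma=\phi_*(h_ih_j-h_jh_i)$ vanishes. For $i+j=3$ this is the hypothesis.

Let $i+j\ge4$. We have $e_i\equiv\pm h_i$ modulo the subring generated by $h_1,\dots,h_{i-1}$. By induction, $\gamma=\pm\phi_*(e_ie_j-e_je_i)$.

If $\gamma\ne0$, then some PIM occurs in both $\phi_*(h_ih_j+h_jh_i)$ and $\phi_*(e_ie_j+e_je_i)$. Hence $(h_ih_j,e_ie_j)\ne0$. So some partition of $i+j$ with at most two rows and at most two columns occurs in $h_ih_j$. This forces $i=j=2$, and then $\gamma=0$. Therefore $\phi_*$ factors through $\mathrm{Sym}$.

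Fix a PIM $Q$ of $A_n$, and let $a_\lambda$ be its coefficient in $\phi_*s_\lambda$. Not all $a_\lambda$ vanish, since $Q$ occurs in $X^n$. Among the partitions with nonzero coefficient, let $\lambda$ be any maximal one and $\mu$ any minimal one in dominance order.

By unitriangularity, $a_\lambda$ is the multiplicity of $Q$ in the module $\phi_*h_\lambda$, and $a_\mu$ is its multiplicity in $\phi_*e_{\mu'}$. Both are therefore positive, and
$$(h_\lambda,e_{\mu'})\ge a_\lambda a_\mu>0.$$
This implies $\lambda\le\mu$. Hence exactly one $a_\lambda$ is nonzero, and it is positive.

It follows that each $\phi_*s_\lambda$ is the class of a projective module. These classes are orthonormal, and every PIM occurs in one of them. So they are exactly the PIMs, and the Cartan matrix is the identity. ∎

### 5.3 The ribbon case

Let $\operatorname{Ins}(J)$ be the set of words obtained from $J$ by inserting one letter. Let $\operatorname{Del}(I)$ be the set of words obtained from $I$ by deleting one letter. Let $I^-$ be $I$ with its last letter deleted.

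Insert a new largest entry into a permutation with descent word $J$. The resulting descent words are $1J$, $J0$, and the words obtained by replacing one letter of $J$ by $01$. This lists each element of $\operatorname{Ins}(J)$ exactly once. Hence
$$F_JF_\varnothing=\sum_{I\in\operatorname{Ins}(J)}F_I,\qquad \partial P_I=\sum_{J\in\operatorname{Del}(I)}P_J.\tag{5.1}$$
Both sums are multiplicity-free.

**Lemma 5.3** (cf. Levenshtein [Le]). Let $I\ne I'$ be words of the same length. Then $|\operatorname{Ins}(I)\cap\operatorname{Ins}(I')|\le2$ and $|\operatorname{Del}(I)\cap\operatorname{Del}(I')|\le2$. If the length is at least three, then $\operatorname{Del}(I)\ne\operatorname{Del}(I')$.

*Proof.* If $I$ and $I'$ begin with different letters, a word in either intersection is determined by its first letter. If they begin with the same letter, so does every word in either intersection, and we remove that letter and use induction.

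The size of $\operatorname{Del}(I)$ is the number of runs of $I$. So the last assertion needs checking only for words with at most two runs. If $I$ is constant, it is clear. If $I=a^sb^t$ with $s,t\geq1$ and $s+t\geq3$, then the set $\{a^{s-1}b^t,a^sb^{t-1}\}$ determines $I$. ∎

**Lemma 5.4.** For any word $U$, the product $F_UF_1$ does not contain $F_{U00}$, and $F_UF_0$ does not contain $F_{U11}$.

*Proof.* Let $w\in\mathfrak S_{n-2}$ have descent word $U$. Suppose that a shuffle of $w$ with $(n,n-1)$ has descent word $U00$. The position $j$ of $n$ is a descent, so $U_j=1$.

Let $r\ge j$ be the last descent of $w$. In the shuffle, $w_r$ lies after position $r$, and the smaller entry $w_{r+1}$ comes later. So the shuffle has a descent after position $r$, whereas $U00$ has none.

The second assertion follows by reversing the order of the values. ∎

**Proposition 5.5.** If $P_{01}\not\cong P_{10}$, then the $P_I$ are pairwise non-isomorphic and are exactly the PIMs.

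*Proof.* Let $n\ge4$, and assume the result in lower degrees. In those degrees let $L_J$ be the head of $P_J$, so that $\operatorname{ch}L_J=F_J$.

Let $S$ be a simple $A_n$-module, and let $\Sigma$ be the set of words occurring in $\operatorname{ch}S$. Let $\Theta$ be the set of words $J$ such that $L_J$ occurs in the head or the socle of $S|_{A_{n-1}}$. By Lemma 2.2 and (5.1), $\operatorname{ch}S$ is multiplicity-free, and
$$\Sigma\subseteq\operatorname{Ins}(J)\qquad\text{for every }J\in\Theta.$$
The composition factors of $S|_{A_{n-1}}$ are the $L_{I^-}$ with $I\in\Sigma$.

*Claim: $I^-\in\Theta$ for every $I\in\Sigma$.*

If $|\Theta|\ge2$, then $|\Sigma|\le2$ by Lemma 5.3, and the claim follows. Suppose that $\Theta=\{J\}$. If $L_J$ occurs only once as a composition factor, then it is both the head and the socle, and so $S|_{A_{n-1}}=L_J$.

Otherwise $J0,J1\in\Sigma$. Suppose that $J=U0$; the case $J=U1$ is symmetric. The only word of $\operatorname{Ins}(J)$ that ends in $1$ is $U01$. So the kernel of $E_{n-1}$ on $S$ is one-dimensional. It is an $A_{n-2}\otimes A_2$-submodule isomorphic to $L_U\otimes L_1$.

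By Lemma 2.2, every term of $\operatorname{ch}S$ occurs in $F_UF_1$. But $U00\in\Sigma$, which contradicts Lemma 5.4. This proves the claim.

Now let $Q$ be an indecomposable summand of $P_I$, with head $S$. Then $F_I$ occurs in $\operatorname{ch}S$. By the claim and Lemma 2.2, $P_{I^-}$ occurs in $\partial Q$. It occurs exactly once in $\partial P_I$, so $P_I$ is indecomposable.

The $P_I$ are pairwise non-isomorphic by (5.1) and Lemma 5.3. They exhaust the PIMs because $[A_n]=\sum_IP_I$. ∎

Propositions 5.1, 5.2 and 5.5 prove part II of Theorem A.

## 6. The nilpotent case

Assume that $A_2=\mathbb C[x]/(x^2)$ and that $A_3$ is basic. Then $x_1,x_2\in\operatorname{rad}A_3$.

When $A_{n-1}$ is local, write $V_n=A_n\otimes_{A_{n-1}}\mathbb C$ and $v=1\otimes1$. This module has dimension $n$.

For the tower $N^c$, the module $V_n$ has the basis $u_n=v$ and $u_i=x_iu_{i+1}$ for $i<n$. Here $x_iu_j=0$ unless $j=i+1$. The decomposition
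$$V_n=\langle u_1,\dots,u_k\rangle\oplus\langle u_{k+1},\dots,u_n\rangle$$
proves (M). The tower $N^c$ is also generated by its copies of $N_2^c$. We now prove both converses.

*Step 1: under either hypothesis, $x_1x_2v\ne0$ in $V_3$.*

If $x_1,x_2$ generate $A_3$, then $V_3$ is spanned by $v,x_2v,x_1x_2v,\dots$. Since $\dim V_3=3$, the assertion follows.

Assume instead that (M) holds. Take a one-dimensional $A_3$-module $L$, and put $V=V(L)$. The restrictions of $V$ to $A_3\otimes A_1$ and to $A_1\otimes A_3$ are both $V_3\oplus L$. Its restriction to $A_2\otimes A_2$ is $(V_2\otimes\mathbb C)\oplus(\mathbb C\otimes V_2)$.

So $x_1$ and $x_3$ have rank one on $V$, with different images and different kernels. Consequently $x_1$ and $x_2$ have rank one on $V_3$. If they had the same image on $V_3$, then $x_1,x_2,x_3$ would all have the same image on $V$. The same holds for kernels. So on $V_3$ their images span a plane, and their kernels meet in a line.

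It follows that $x_1x_2$ and $x_2x_1$ are not both zero on $V_3$. Hence $V_3$ is uniserial, and both products kill $\operatorname{rad}V_3$. Since $v$ generates $V_3$ and $x_1v=0$, we get $x_1x_2v\neq0$.

*Step 2: the braid relation.*

The vectors $v,x_2v,x_1x_2v$ form a basis of $V_3$. By Nakayama's lemma, $A_3$ has the basis
$$1,\ x_1,\ x_2,\ x_2x_1,\ x_1x_2,\ x_1x_2x_1.$$
The element $w=x_2x_1x_2$ kills $v$, so it lies in $A_3x_1$. Write
$$w=\alpha x_1+\beta x_2x_1+c\,x_1x_2x_1.$$
Applying this to $x_2v$ gives $\alpha=0$. Multiplying on the right by $x_2$ gives $(\beta+cx_1)w=0$. If $\beta\ne0$, this forces $w=0$, contradicting linear independence. So $\beta=0$.

If $c=0$, then $A_3x_2$ is spanned by $x_2$ and $x_1x_2$. But it has dimension three, because $A_3$ is free over $\mathbb C[x_2]$. So $c\ne0$.

We obtain a morphism $\phi:N^c\to A$ that is bijective in degrees at most three. If $A$ is generated by the copies of $A_2$, then $\phi$ is surjective, and hence bijective by dimension.

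*Step 3: under (M), $\phi_n$ is bijective for all $n\geq4$.*

We use induction on $n$. Both restrictions of $V_n$ to $A_{n-1}$ are isomorphic to $V_{n-1}\oplus\mathbb C$. So on $V_n$ the operator $y=x_2\cdots x_{n-2}$ has rank one, while $x_1y\ne0$ and $yx_{n-1}\ne0$. It follows that $x_1\cdots x_{n-1}\neq0$ on $V_n$.

Hence $V_n$ is uniserial over the local algebra $\Lambda=\operatorname{im}\phi_n$. For $0\le j\le n-2$, the element $x_{n-1-j}$ maps its $j$-th radical layer onto the next one. Since $v$ is killed by $x_1,\dots,x_{n-2}$, either $v$ generates $V_n$ over $\Lambda$, or $v$ spans the $\Lambda$-socle.

In the second case every nonzero $A_n$-submodule contains $v$, so $V_n$ is simple. This is impossible, because
$$\dim\operatorname{End}_{A_n}V_n=\dim\operatorname{Hom}_{A_{n-1}}(\mathbb C,V_{n-1}\oplus\mathbb C)=2 .$$
So $V_n=\Lambda v$, which means that $A_n=\Lambda+A_n\operatorname{rad}A_{n-1}$. Nakayama's lemma gives $A_n=\Lambda$.

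This proves part IV and completes the proof of Theorem A. Corollary B follows, since twisting does not change the based Hopf algebras. ∎

## 7. Proof of Theorem C

In case I the strong conjecture is Theorem A(I).

In cases III and IV, the scalars $c$ of §3 and §6 do not depend on the scaling of $x$, so they are invariants of the tower. They equal $1$ for $H(-1)$ and for $N$. Hence $H^-$, and $N^c$ for $c\ne1$, are counterexamples.

For case II we use the linearized category of crystals, which appears in [Da] and [EP]. Let $\mathcal B$ be the crystal of the vector representation of $\mathfrak{gl}_\infty$. Then $\mathcal B^{\otimes n}$ is a disjoint union of connected crystals $\mathcal B(\lambda)$ with $\lambda\vdash n$. The multiplicity of $\mathcal B(\lambda)$ is the number $f^\lambda$ of standard tableaux. Each $\mathcal B(\lambda)$ has only the identity automorphism.

Extend each isomorphism between two components by zero, to a linear operator on $\mathbb C[\mathcal B^{\otimes n}]$. These operators are the matrix units of an algebra
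$$\mathrm{Cr}_n\cong\prod_{\lambda\vdash n}M_{f^\lambda}(\mathbb C).$$
A tensor product of crystal isomorphisms is a crystal isomorphism. So the tensor product of operators gives associative unital embeddings $\mathrm{Cr}_m\otimes\mathrm{Cr}_n\to\mathrm{Cr}_{m+n}$. The branching multiplicities are the Littlewood–Richardson coefficients. Thus $\mathrm{Cr}$ is a semisimple Hopf tower of rank one.

Take $E$ to be the projection onto one of the two components of $\mathcal B^{\otimes2}$. Then $E_1$ and $E_2$ are diagonal in the basis $\mathcal B^{\otimes3}$, so they commute. Hence $\tau=0$, and the two copies of $\mathrm{Cr}_2$ do not generate $\mathrm{Cr}_3$. In every tower of the table, the two copies of $A_2$ do generate $A_3$. So $\mathrm{Cr}$ is isomorphic to none of them. ∎

In all three counterexamples the individual algebras are the expected ones, and it is the embeddings that differ.
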